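\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\ri{{\rm i}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\eps{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Unboundedness of free convolutions at critical pairs of atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the density of a free convolution is unbounded near the sum
(or product) of two atoms whose masses add up to one, except for an explicit
family of two-point measures, and we determine the size of the singularity.
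This settles conjectures of Belinschi, Bercovici and Ho and of Hasebe and
Sakuma.
\end{abstract}

\section{Introduction}\label{intro}

H.~Bercovici and D.~Voiculescu showed in 1998 that free additive convolution,
unlike classical convolution, retains only large atoms \cite{BV98}. A point
$c$ is an atom of $\mu_1\boxplus\mu_2$ exactly when $c=a_1+a_2$ with
$\mu_1(\{a_1\})+\mu_2(\{a_2\})>1$. For measures other than point masses,
S.~T.~Belinschi proved that the rest of $\mu_1\boxplus\mu_2$ is absolutely
continuous \cite{Be08}. Under a condition at infinity he also proved
\cite{Be14} that the density is bounded whenever
\begin{equation}\label{sub}
\mu_1(\{a_1\})+\mu_2(\{a_2\})<1\qquad\text{for all }a_1,a_2.
\end{equation}
For the free multiplicative convolution $\boxtimes$ the atoms were found in
\cite{Be03}. The other two results were carried over to $[0,\infty)$ by
H.~C.~Ji \cite{Ji}, and to the unit circle $\T$ by Belinschi, Bercovici and
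C.-W.~Ho \cite{BBH1}.

These theorems leave out the case of equality. Write $a_1\star a_2$ for the
sum on $\R$ and for the product on $[0,\infty)$ or $\T$. We call $(a_1,a_2)$
a \emph{critical pair} if
\begin{equation}\label{crit}
p_1:=\mu_1(\{a_1\})>0,\qquad p_2:=\mu_2(\{a_2\})>0,\qquad p_1+p_2=1,
\end{equation}
where on $[0,\infty)$ we also require $a_1,a_2\ne0$. Working on $\T$, the
authors of \cite[Remark~3.4]{BBH1} conjectured from the computable examples
that the density is then unbounded near $a_1\star a_2$. Earlier, T.~Hasebe
and N.~Sakuma had met the same borderline for $\boxplus$-infinitely divisible
laws. They conjectured that the density of a compound free Poisson law of rate
one is discontinuous at $0$, and even that it tends to infinity there
\cite[Conjecture~3.7]{HS}.

The work of Belinschi \cite{Be03,Be14} identifies critical pairs as a source
of infinite values of the Cauchy transform. This does not decide the question,
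since a bounded density with a jump also has an unbounded Cauchy transform. If
the atoms are isolated points of the supports, one can use power series, and
for measures living on finitely many intervals with power law edges a detailed
local theory is available \cite{Mo}. The difficulty is that in general mass
may accumulate at $a_1$ and $a_2$ in an arbitrary way.

We solve the problem for all three convolutions, with no assumptions on the
measures. Call a critical pair \emph{exceptional} if
\begin{equation}\label{exc}
\mu_1=p_1\delta_{a_1}+p_2\delta_{b_1},\qquad
\mu_2=p_2\delta_{a_2}+p_1\delta_{b_2},\qquad b_1\star b_2=a_1\star a_2
\end{equation}
for some $b_1,b_2$. In this case the density is bounded near
$c=a_1\star a_2$; the midpoint of the arcsine law is an example. At every
other critical pair we prove that the convolution $\mu$ satisfies
\begin{equation}\label{twothirds}
\liminf_{\eps\searrow0}\eps^{-2/3}\mu(\{t: |t-c|\le\eps\})>0,
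\end{equation}
and that its density is not in $L^3$, let alone bounded, on any neighborhood
of $c$. Both exponents are optimal. More precisely, Theorem~\ref{main}
determines the mass in \eqref{twothirds} up to constant factors, and finds all
$\beta>1$ for which the density is in $L^\beta$ near $c$. As a consequence,
\eqref{sub} is necessary as well as sufficient for $\mu_1\boxplus\mu_2$ to
have a bounded density. We also prove the first assertion of Hasebe and
Sakuma. Their stronger assertion holds for averages of the density, but
pointwise it can fail from both sides.

We borrow a geometric picture from the proof by Hasebe and S.~Thorbj{\o}rnsen that freely
selfdecomposable laws are unimodal \cite{HT}, which builds on \cite{HaT}.
There the levels of the density are identified with the circles tangent to
$\R$ at $0$ in the range of the reciprocal Cauchy transform $F$. An
examination of the inverse of $F$ along these circles shows that the boundary
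values of $F$ meet each of them at most twice. We use an approximate inverse
to decide which of these circles enclose $F(z)$ when $z$ is near $c$. Our other
tools are Julia's lemma, whose use in the study of atoms goes back to
\cite{BV98,Be03}, and the convergence of Denjoy--Wolff points, which was
applied to subordination in \cite{BBH2}. The exponent $3$ has the same origin
as in the boundary Schwarz lemma of Burns and Krantz \cite{BK}.

Section~\ref{background} puts the three convolutions in a common coordinate
and collects the function theory we need. Section~\ref{model} treats measures
for which $F$ has an approximate inverse of a certain form, and these include
the compound free Poisson laws of rate one. In Section~\ref{general} we show
that every non-exceptional critical pair produces such an inverse.

\section{Background}\label{background}

Throughout, $\C^+$ is the open upper half-plane, and $u\sim v$ means that
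$u/v\to1$. For $j\in\{1,2\}$ we put $j'=3-j$.

\subsection{Free convolutions and subordination}

Let $X$ be one of $\R$, $[0,\infty)$ and $\T$. Let $\mu_1,\mu_2$ be
probability measures on $X$, neither of them a point mass. Put
$\mu=\mu_1\boxplus\mu_2$ if $X=\R$, and $\mu=\mu_1\boxtimes\mu_2$ otherwise.
Then $\mu$ has no singular continuous part. A point $c$ (non-zero if
$X=[0,\infty)$) is an atom of $\mu$ if and only if $c=a_1\star a_2$ with
$\mu_1(\{a_1\})+\mu_2(\{a_2\})>1$, and there are finitely many such points.
See \cite{BV98,Be03,Be08}, \cite[Theorem~3.1]{Ji} and
\cite[Section~3]{BBH1}. In particular, if $(a_1,a_2)$ is a critical pair, then
$\mu$ is absolutely continuous near $a_1\star a_2$. Indeed, any other
decomposition of this point differs in both entries, so its two masses add up
to at most $p_2+p_1=1$.

For a probability measure $\nu$ on $\R$ let
$G_\nu(z)=\int(z-s)^{-1}\nu(\d s)$ and $F_\nu=1/G_\nu$. If $X=\R$, there are
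analytic maps $\omega_1,\omega_2\colon\C^+\to\C^+$ such that
\[
F_\mu(z)=F_{\mu_j}(\omega_j(z))=\omega_1(z)+\omega_2(z)-z,\qquad(j=1,2).
\]
In the multiplicative cases let $D=\C^+$ if $X=[0,\infty)$, and let $D$ be the
open unit disc if $X=\T$. For a probability measure $\nu\neq\delta_0$ on $X$
define $\eta_\nu\colon D\to D$ by
\begin{equation}\label{eta}
\frac{\eta_\nu(\zeta)}{1-\eta_\nu(\zeta)}
=\int_X\frac{t\zeta}{1-t\zeta}\,\nu(\d t),
\end{equation}
and put $k_j(\zeta)=\eta_{\mu_j}(\zeta)/\zeta$. There are analytic maps
$\Omega_1,\Omega_2\colon D\to D$ such that
\[
\eta_\mu(\zeta)=\eta_{\mu_j}(\Omega_j(\zeta)),\qquad
\Omega_{j'}(\zeta)=\zeta k_j(\Omega_j(\zeta)),\qquad(j=1,2),
\]
and $\arg\Omega_j(\zeta)\ge\arg\zeta$ if $X=[0,\infty)$. These subordination
theorems are due to Voiculescu \cite{Vo} and Biane \cite{Bi}, and in this form
to Belinschi and Bercovici \cite{BB}.

We now bring the three cases into one form. Set
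\[
T(\zeta)=2\,\frac{\zeta-1}{\zeta+1},\ \ \alpha=\tfrac14
\quad\text{if }X=[0,\infty),\qquad
T(\zeta)=2\ri\,\frac{1-\zeta}{1+\zeta},\ \ \alpha=-\tfrac14
\quad\text{if }X=\T.
\]
Then $T(D)=\C^+$, $T(1)=0$, $|T'(1)|=1$ and
$T(\zeta\zeta')=T(\zeta)\oplus T(\zeta')$, where
\[
z\oplus w=\frac{z+w}{1+\alpha zw}.
\]
Let $\tilde\nu$ be the image of $\nu$ under $-T$. It is a measure on $(-2,2]$
or on $\R\cup\{\infty\}$, and integrands are extended to $\infty$ by
continuity. Put $F_\nu=T\circ\eta_\nu\circ T^{-1}$ and
$\omega_j=T\circ\Omega_j\circ T^{-1}$. For $X=\R$ we put $\alpha=0$ and
$\tilde\nu=\nu$.

Since $1/T(\zeta)$ is an affine function of $\zeta/(1-\zeta)$, formula
\eqref{eta} says that $1/T(\eta_\nu(\zeta))=\int\nu(\d t)/T(t\zeta)$. Hence in
all three cases
\begin{equation}\label{F}
\frac1{F_\nu(z)}=\int\frac{1-\alpha zs}{z-s}\,\tilde\nu(\d s)
=(1-\alpha z^2)G_{\tilde\nu}(z)+\alpha z,\qquad(z\in\C^+).
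\end{equation}
For $\nu=\mu_j$ this reads $F_{\mu_j}(z)=z\oplus h_j(z)$, where
\[
h_j(z)=\frac1{G_{\tilde\mu_j}(z)}-z.
\]
Thus $h_j=T\circ k_j\circ T^{-1}$ in the multiplicative cases, and the
subordination equations always take the form
\begin{equation}\label{subord}
F_\mu(z)=\omega_j(z)\oplus h_j(\omega_j(z)),\qquad
\omega_{j'}(z)=z\oplus h_j(\omega_j(z)),\qquad(j=1,2).
\end{equation}
We also record the identity
\begin{equation}\label{L2}
\frac{\im(w+h_j(w))}{\im w}
=\int\Big|\frac{w+h_j(w)}{w-s}\Big|^2\tilde\mu_j(\d s),\qquad(w\in\C^+).
\end{equation}
The function inside the modulus has integral $1$ and is not almost everywhere
constant. So the right side exceeds $1$, and $h_j$ maps $\C^+$ into $\C^+$.

\subsection{Tangent circles and Pick functions}

For $w\ne0$ put
\[
\ell(w)=\frac{\im w}{|w|^2}=-\im\frac1w.
\]
The set $\{\ell>1/r\}$ is the open disc in $\C^+$ of diameter $r$ which touches
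$\R$ at $0$. By \eqref{F},
\begin{equation}\label{poisson}
\ell(F_\nu(x+\ri y))=\int\frac{y(1-\alpha s^2)}{(x-s)^2+y^2}\,\tilde\nu(\d s),
\end{equation}
and the integrand is non-negative. If $\tilde\nu$ has a density $f$ on an
interval, then Fatou's theorem gives
\begin{equation}\label{fatou}
\lim_{y\searrow0}\ell(F_\nu(x+\ri y))=\pi(1-\alpha x^2)f(x)
\end{equation}
for almost all $x$ in that interval. For $\alpha=0$ this is the correspondence
between levels and circles used in \cite{HT}.

A \emph{Pick function} is an analytic function $g$ on $\C^+$ with $\im g\ge0$.
It is constant if it takes a real value, and the Schwarz--Pick lemma states
that $|g'(w)|\le\im g(w)/\im w$. Let $d$ be the distance on $\C^+$ given by
the metric $|\d w|/\im w$. Integration along a circle centered at $0$ shows
that
\begin{equation}\label{dist}
d(w,\ri|w|)\le\log\frac{2|w|}{\im w}.
\end{equation}

\begin{lemma}\label{pick}
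Let $g\not\equiv0$ be a Pick function.
\begin{enumerate}
\item[\rm(i)] The non-tangential limit $\lambda=\lim_{w\to0}w/g(w)$ exists in
$[0,\infty)$, and $\ell(g(w))\ge\lambda\ell(w)$ on $\C^+$.

\item[\rm(ii)] The function $E(r)=r^2|g(\ri r)|$ satisfies
$1\le rE'(r)/E(r)\le3$. It is thus an increasing homeomorphism of
$(0,\infty)$, and its inverse $R$ satisfies
\begin{equation}\label{R}
\delta R(\eps)\le R(\delta\eps)\le\delta^{1/3}R(\eps),
\qquad(\eps>0,\ 0<\delta\le1).
\end{equation}

\item[\rm(iii)] Let $g_1,g_2$ be Pick functions which are not opposite real
constants. Then $\Phi(w_1,w_2)=g_1(w_1)+g_2(w_2)$ has no zeros, and, with
arguments taken in $[0,\pi]$,
\[
|\log\Phi(w_1,w_2)-\log\Phi(v_1,v_2)|\le\max\{d(w_1,v_1),d(w_2,v_2)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is Julia's lemma. The function $u\mapsto-1/g(-1/u)$ is a Pick
function, and $\lambda$ is the coefficient of the linear term in its
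Nevanlinna representation.

(ii) The Schwarz--Pick lemma gives $|\frac{\d}{\d r}\log|g(\ri r)||\le1/r$,
which is the first claim. Hence $E(r)/r$ is non-decreasing and $E(r)/r^3$ is
non-increasing, and the rest follows.

(iii) At a zero of $\Phi$ both $g_j$ would take real values, so they would be
opposite real constants. Let $\gamma_j\colon[0,1]\to\C^+$ be the geodesic from
$w_j$ to $v_j$, with constant speed $d_j=d(w_j,v_j)$. Then
\[
\Big|\frac{\d}{\d t}\Phi(\gamma_1,\gamma_2)\Big|
\le d_1\im g_1(\gamma_1)+d_2\im g_2(\gamma_2)
\le\max\{d_1,d_2\}\,|\Phi(\gamma_1,\gamma_2)|.
\]
Divide by $|\Phi|$ and integrate.
\end{proof}

\subsection{Convergence of fixed points}

The next lemma is a special case of Heins' theorem on Denjoy--Wolff points
(see \cite{He,BBH2}). We include the classical argument.

\begin{lemma}\label{heins}
Let $\phi_n,\phi$ be analytic self-maps of $\C^+$ with $\phi_n\to\phi$
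pointwise. Assume that $\ell\circ\phi\ge\ell$ and that $\phi$ is not the
identity. If $w_n\in\C^+$ and $\phi_n(w_n)=w_n$, then $w_n\to0$.
\end{lemma}

\begin{proof}
Transfer the maps to the unit disc so that the boundary point $0$ becomes $1$.
Then $\phi$ maps each closed horodisc at $1$ into itself. Suppose that a
subsequence of $(w_n)$ tends to a point $v\ne1$ of the closed disc. The
Schwarz--Pick lemma gives
\[
\frac{|1-\overline{w_n}\phi_n(w)|^2}{1-|\phi_n(w)|^2}
\le\frac{|1-\overline{w_n}w|^2}{1-|w|^2}.
\]
Passing to the limit, we see that $\phi$ maps each of the discs
$\{w:|1-\bar vw|^2\le C(1-|w|^2)\}$ into itself. Every point of the open
geodesic from $v$ to $1$ is the only common point of one such disc and one
closed horodisc at $1$. All these points are therefore fixed by $\phi$, so
$\phi$ is the identity, a contradiction.
\end{proof}

\section{The case of an explicit inverse}\label{model}

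In this section $\mu$ is a probability measure on $X$, not a point mass, such
that $\tilde\mu$ has a density $f$ near $0$. We write
\[
F=F_\mu,\qquad\vartheta(z)=\frac{\im F(z)}{|F(z)|},\qquad
M(\eps)=\tilde\mu([-\eps,\eps]).
\]
We fix a Pick function $g\not\equiv0$, and let $\lambda$, $E$ and $R$ be as in
Lemma~\ref{pick}. The following conditions express that $w\mapsto-w^2g(w)$
is an approximate inverse of $F$ near $0$:
\begin{enumerate}
\item[(a)] $\frac13\vartheta(z)E(|F(z)|)\le|z|\le3E(|F(z)|)/\vartheta(z)$ for
all $z\in\C^+$ close to $0$;
\item[(b)] $\vartheta(\ri y)\ge\frac12$ for all small $y>0$;
\item[(c)] $z\sim-F(z)^2g(F(z))$ as $z\to0$ within the set
$\{\vartheta\ge\frac12\}$.
\end{enumerate}
We first locate $F(z)$ among the tangent circles.

\begin{lemma}\label{circles}
Assume {\rm(a)} and {\rm(b)}. For all $z\in\C^+$ close to $0$ and all small
$y>0$,
\[
\ell(F(z))\le\frac3{R(|z|)}\qquad\text{and}\qquad
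\ell(F(\ri y))\ge\frac1{12R(y)}.
\]
\end{lemma}

\begin{proof}
We have $\ell(F)=\vartheta/|F|$. By (a) and \eqref{R},
\[
|F(z)|\ge R\big(\tfrac13\vartheta(z)|z|\big)\ge\tfrac13\vartheta(z)R(|z|),
\]
which is the first estimate. By (a) and (b), $E(|F(\ri y)|)\le6y$. Hence
$|F(\ri y)|\le R(6y)\le6R(y)$, and (b) gives the second estimate.
\end{proof}

\begin{proposition}\label{size}
Assume {\rm(a)--(c)}.
\begin{enumerate}
\item[\rm(i)] $f(x)\le1/R(|x|)$ for almost all $x$ close to $0$.

\item[\rm(ii)] $10^{-4}\eps/R(\eps)\le M(\eps)\le8\eps/R(\eps)$ for all small
$\eps>0$.

\item[\rm(iii)] Let $1<\beta<\infty$. Then $f$ is in $L^\beta$ on some
neighborhood of $0$ if and only if
\[
\int_0^1r^{1-\beta}|g(\ri r)|\,\d r<\infty.
\]

\item[\rm(iv)] $\liminf_{\eps\searrow0}\eps^{-2/3}M(\eps)>0$, and $f$ is not in
$L^3$ on any neighborhood of $0$.

\item[\rm(v)] If $\lambda>0$, then
$f(x)\sim\frac{\sqrt3}{2\pi}(\lambda|x|)^{-1/3}$ as $x\to0$ outside a null
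set.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) This follows from Lemma~\ref{circles} and \eqref{fatou}, because $3<\pi$.

(ii) Put $P(y)=\ell(F(\ri y))$ and let $\eps\le1$. On $[-\eps,\eps]$ we have
$\frac34\le1-\alpha s^2\le2$. So \eqref{poisson} gives
$P(\eps)\ge3M(\eps)/(8\eps)$, and the upper bound follows from
Lemma~\ref{circles}. If $0<\delta<1$ and $|s|>\eps$, then
\[
\frac{\delta\eps}{s^2+\delta^2\eps^2}\le2\delta\,\frac{\eps}{s^2+\eps^2}.
\]
Splitting the integral \eqref{poisson} at $|s|=\eps$ and using
Lemma~\ref{circles}, we obtain for small $\eps$ that
\[
\frac1{12R(\eps)}\le P(\delta\eps)
\le\frac{2M(\eps)}{\delta\eps}+2\delta P(\eps)
\le\frac{2M(\eps)}{\delta\eps}+\frac{6\delta}{R(\eps)}.
\]
The choice $\delta=1/144$ yields $M(\eps)\ge\eps/(6912R(\eps))$.

(iii) If $R^{-\beta}$ is integrable near $0$, then so is $f^\beta$, by (i).
Conversely, suppose that $f^\beta$ is integrable near $0$. Hardy's inequality,
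applied to $f(x)+f(-x)$, shows that $(M(\eps)/\eps)^\beta$ is integrable near
$0$, and by (ii) so is $R^{-\beta}$. Finally, the substitution $\eps=E(r)$
turns $R(\eps)^{-\beta}\d\eps$ into $r^{-\beta}E'(r)\,\d r$, and
$r|g(\ri r)|\le E'(r)\le3r|g(\ri r)|$.

(iv) By Lemma~\ref{pick}(ii) we have $R(\eps)\le\eps^{1/3}R(1)$ and
$|g(\ri r)|\ge r|g(\ri)|$ for $\eps,r\le1$. Now apply (ii) and (iii).

(v) Let $z\to0$ within $\{\vartheta\ge\frac12\}$. Then $F(z)\to0$ by (a), and
$\arg F(z)\in[\frac\pi6,\frac{5\pi}6]$. By (c) and Lemma~\ref{pick}(i) we have
$F(z)^3\sim-\lambda z$. Since $3\arg F(z)\in[\frac\pi2,\frac{5\pi}2]$, this
forces
\begin{equation}\label{cube}
|F(z)|\sim(\lambda|z|)^{1/3},\qquad
\arg F(z)=\tfrac13(\pi+\arg z)+o(1).
\end{equation}
Hence on a small half-disc around $0$ the inequality $\vartheta\ge\frac12$
implies $\vartheta>\frac34$. The half-disc is connected and $\vartheta$ is
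continuous, so (b) shows that $\vartheta>\frac34$ on all of it. Thus
\eqref{cube} holds as $z\to0$ in $\C^+$ without restriction, and the claim
follows from \eqref{fatou}.
\end{proof}

Let $\tau$ be a probability measure on $\R$ with $\tau(\{0\})=0$. The
\emph{compound free Poisson law} $\pi_\tau$ of rate one and jump distribution
$\tau$ is the $\boxplus$-infinitely divisible law on $\R$ with Voiculescu
transform $\int wt(w-t)^{-1}\tau(\d t)$ (see \cite{BV93,HS}). Its reciprocal
Cauchy transform $F$ therefore satisfies $H(F(z))=z$ on $\C^+$, where
\[
H(w)=w+\int\frac{wt}{w-t}\,\tau(\d t)=w^2G_\tau(w).
\]
Conversely, $F(H(w))=w$ whenever $w$ and $H(w)$ are in $\C^+$ (see \cite{Hu},
and compare \cite[Section~3]{HT}). By \cite[Theorem~3.4]{HS}, $\pi_\tau$ is
absolutely continuous.

\begin{theorem}\label{cp}
The conclusions of Proposition~\ref{size} hold for $\mu=\pi_\tau$ and
$g=-G_\tau$. In particular $\pi_\tau([-\eps,\eps])/\eps\to\infty$ as
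$\eps\searrow0$, and the density of $\pi_\tau$ is unbounded near $0$. On the
other hand, there is a $\tau$ for which the density vanishes on intervals
accumulating at $0$ from both sides.
\end{theorem}

\begin{proof}
Here $z=-F(z)^2g(F(z))$ on all of $\C^+$, so (c) holds. Condition (a) follows
from \eqref{dist} and Lemma~\ref{pick}(iii) with $g_1=g$ and $g_2=0$. The
number $F(\ri y)^2=-\ri y/g(F(\ri y))$ has non-positive real part. Hence
$\vartheta(\ri y)\ge1/\sqrt2$, which gives (b).

For the last assertion take $\tau=\sum_{k\ge1}2^{-k}\delta_{t_k}$ with
$t_k=2^{-k(k+1)}$. The jumps are positive, so $\pi_\tau$ is supported in
$[0,\infty)$. Fix $n\ge1$, and put $x=2^{-(n+1)^2}$ and $q=2^{-n-1}$. The atoms
with $k\le n$ have total mass $1-2q$ and satisfy $x/t_k\le q$. The others have
total mass $2q$ and satisfy $t_k/x\le q$. Hence
\[
1-H'(x)=\int\frac{t^2}{(x-t)^2}\,\tau(\d t)\le\frac{1-2q+2q^3}{(1-q)^2}<1
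\]
and
\[
0<2q-\frac{(1-2q)q}{1-q}\le\frac{H(x)}x\le\frac{2q}{1-q}<1.
\]
So $H$ has an analytic local inverse near $H(x)\in(0,x)$, which is real on
$\R$ and maps points of $\C^+$ into $\C^+$. This inverse continues $F$. By
\eqref{fatou} the density vanishes near $H(x)$. Now let $n\to\infty$.
\end{proof}

\begin{remark}
The translates of the laws $\pi_\tau$ are the only case in which
\cite[Theorem~3.4]{HS} does not decide whether there is a continuous density.
Together with that result, Theorem~\ref{cp} shows that a $\boxplus$-infinitely
divisible law has a continuous density on $\R$ if and only if it has a
non-zero semicircular component or its free L\'evy measure has mass greater
than one.
\end{remark}

\section{The general case}\label{general}

We return to the free convolution $\mu$ of $\mu_1$ and $\mu_2$ on $X$, and fix
a critical pair $(a_1,a_2)$. After a translation, dilation or rotation of each
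measure we may assume that $a_1=a_2=0$ if $X=\R$, and that $a_1=a_2=1$
otherwise. Then $\tilde\mu_j(\{0\})=p_j$, and $\tilde\mu$ has a density $f$
near $0$. As before we write $F=F_\mu$. For $w\in\C^+$ define
\begin{equation}\label{g}
g_j(w)=\frac{p_j}w-\frac{p_{j'}}{h_j(w)},\qquad
g(w)=p_1p_2\big(g_1(p_1w)+g_2(p_2w)\big).
\end{equation}
These functions are explicit. Writing $G_{\tilde\mu_j}(w)=p_j/w-m_j(w)$ and
using $p_1+p_2=1$, we find that
\begin{equation}\label{m}
g_j(w)=\frac{m_j(w)}{p_{j'}+wm_j(w)},\qquad\text{where}\quad
m_j(w)=\int_{\R\setminus\{0\}}\frac{\tilde\mu_j(\d s)}{s-w}.
\end{equation}

\begin{lemma}\label{gj}
The functions $g_1$, $g_2$ and $g$ are Pick functions. The pair $(a_1,a_2)$ is
exceptional if and only if $g_1$ and $g_2$ are opposite real constants, that
is, if and only if $g\equiv0$.
\end{lemma}

\begin{proof}
By dominated convergence $\ri yG_{\tilde\mu_j}(\ri y)\to p_j$ as $y\searrow0$,
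so $\ri y/h_j(\ri y)\to p_j/p_{j'}$. Lemma~\ref{pick}(i), applied to $h_j$,
gives
\begin{equation}\label{julia}
\im g_j(w)=p_{j'}\ell(h_j(w))-p_j\ell(w)\ge0.
\end{equation}
By \eqref{m}, $g_j$ is equal to a real constant $\gamma$ exactly when
$m_j(w)=p_{j'}\gamma/(1-\gamma w)$. This means that
$\tilde\mu_j=p_j\delta_0+p_{j'}\delta_{1/\gamma}$, where $1/0=\infty$. Since
$T(1/t)=-T(t)$, opposite constants correspond precisely to \eqref{exc}.
\end{proof}

\begin{lemma}\label{tozero}
If the pair is not exceptional, then $\omega_1(z)\to0$ and $\omega_2(z)\to0$
as $z\to0$ in $\C^+$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\omega_1$. Put $\phi=h_2\circ h_1$. By
\eqref{g},
\[
\frac{p_1}w-\frac{p_1}{\phi(w)}=g_1(w)+g_2(h_1(w)).
\]
The right side has non-negative imaginary part, and it has no zeros by
Lemmas~\ref{gj} and \ref{pick}(iii). So $\ell\circ\phi\ge\ell$, and $\phi$ is
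not the identity.

By \eqref{subord}, $\omega_1(z)$ is a fixed point of
$w\mapsto z\oplus h_2(z\oplus h_1(w))$, and these maps tend to $\phi$
pointwise as $z\to0$. If $X=\R$ or $X=\T$, they are self-maps of $\C^+$, and
Lemma~\ref{heins} applies.

Let $X=[0,\infty)$, and put $\zeta=T^{-1}(z)$, $\theta=\arg\zeta$ and
$S=\{w:\theta<\arg w<\pi\}$. For $w\in\C^+$ both $k_j(w)$ and $wk_j(w)$ lie in
$\C^+$, so $0<\arg k_j(w)<\pi-\arg w$. Hence $\zeta k_j(w)\in S$ whenever
$\theta\le\arg w<\pi$. It follows that
$\psi_\zeta(w)=\zeta k_2(\zeta k_1(w))$ is a self-map of $S$, and that its
fixed point $\Omega_1(\zeta)=\zeta k_2(\Omega_2(\zeta))$ lies in $S$. The
function $c_\theta(w)=\e^{\ri\theta}w^{1-\theta/\pi}$ maps $\C^+$ conformally
onto $S$. Thus the maps
\[
T\circ c_\theta^{-1}\circ\psi_\zeta\circ c_\theta\circ T^{-1}
\]
are self-maps of $\C^+$, and they tend to $\phi$ pointwise as $\zeta\to1$.
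Lemma~\ref{heins} gives $c_\theta^{-1}(\Omega_1(\zeta))\to1$. Therefore
$\Omega_1(\zeta)\to1$, which means that $\omega_1(z)\to0$.
\end{proof}

The following lemma produces the approximate inverse. It makes no assumption
about the direction from which the points $\omega_j(z)$ approach $0$.

\begin{lemma}\label{key}
Let the pair be exceptional or not, and let $z\to0$ along a sequence in $\C^+$
for which $\omega_j=\omega_j(z)\to0$, $j=1,2$. Then, with $F=F(z)$,
\begin{equation}\label{prop}
\omega_j\sim p_jF,\qquad\im\omega_j\sim p_j\im F,\qquad(j=1,2),
\end{equation}
and
\begin{equation}\label{balance}
p_1p_2\big(g_1(\omega_1)+g_2(\omega_2)\big)=-(1+o(1))\frac z{F^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $v_j=h_j(\omega_j)$ and $u_j=\omega_j+v_j=1/G_{\tilde\mu_j}(\omega_j)$.
Solving the second equation in \eqref{subord} gives
\begin{equation}\label{v}
v_{j'}=\frac{\omega_j-z}{1-\alpha z\omega_j},
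\end{equation}
so $v_j\to0$ and $u_j\to0$. The formula
\[
\im(w\oplus v)=\frac{(1-\alpha|v|^2)\im w+(1-\alpha|w|^2)\im v}{|1+\alpha wv|^2}
\]
shows that $\im(w\oplus v)\sim\im w+\im v$ as $w,v\to0$ in $\C^+$. Hence
\eqref{subord} yields $F\sim u_j$, $\im F\sim\im u_j$ and
$\im\omega_2\sim\im z+\im v_1$. Since $\im u_1=\im\omega_1+\im v_1$, it follows
that
\begin{equation}\label{atleast}
\liminf\frac{\im\omega_1+\im\omega_2}{\im F}\ge1.
\end{equation}

Consider the function $Y_j(s)=u_j/(\omega_j-s)$ in $L^2(\tilde\mu_j)$. Its
integral is $1$, and $\|Y_j\|^2=\im u_j/\im\omega_j$ by \eqref{L2}. For fixed
$\delta>0$ it tends to $0$ uniformly on $\{|s|\ge\delta\}$. The Cauchy--Schwarz
inequality thus gives
\[
1\le\tilde\mu_j((-\delta,\delta))^{1/2}\|Y_j\|+o(1).
\]
As $\delta$ is arbitrary, $\limsup\im\omega_j/\im F\le p_j$ for $j=1,2$.
Because $p_1+p_2=1$, these bounds and \eqref{atleast} force
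$\im\omega_j/\im F\to p_j$. In particular $\|Y_j\|$ is bounded. A second
application of the Cauchy--Schwarz inequality gives
\[
|1-p_jY_j(0)|\le\tilde\mu_j(\{0<|s|<\delta\})^{1/2}\|Y_j\|+o(1).
\]
Letting $\delta\searrow0$ we obtain $p_ju_j/\omega_j\to1$, and \eqref{prop} is
proved.

Finally, \eqref{g} and \eqref{v} give the exact identity
\[
g_1(\omega_1)+g_2(\omega_2)
=\sum_{j=1}^2p_j\Big(\frac1{\omega_j}-\frac1{v_{j'}}\Big)
=-z\sum_{j=1}^2p_j\,\frac{1-\alpha\omega_j^2}{\omega_j(\omega_j-z)}.
\]
Here $\omega_j-z\sim v_{j'}=u_{j'}-\omega_{j'}\sim p_jF$. So the last sum is
asymptotic to $(1/p_1+1/p_2)F^{-2}=(p_1p_2F^2)^{-1}$, which proves
\eqref{balance}.
\end{proof}

\begin{theorem}\label{main}
Let $\mu_1,\mu_2$ be probability measures on $\R$, $[0,\infty)$ or $\T$ with a
critical pair $(a_1,a_2)$. Let $\mu$ be their free convolution, and put
$c=a_1\star a_2$.
\begin{enumerate}
\item[\rm(i)] If the pair is not exceptional, then \eqref{twothirds} holds, and
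the density of $\mu$ is neither bounded nor in $L^3$ on any neighborhood of
$c$. Moreover, with the normalization above, all conclusions of
Proposition~\ref{size} hold for the function $g$ in \eqref{g}.

\item[\rm(ii)] If the pair is exceptional, then the density of $\mu$ is bounded
near $c$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{gj}, $g$ is a Pick function and $g\not\equiv0$. By
Lemma~\ref{tozero}, the relations \eqref{prop} and \eqref{balance} hold as
$z\to0$ in $\C^+$. Denote the left side of \eqref{balance} by $\Gamma$, so that
$z\sim-F^2\Gamma$. We verify conditions (a)--(c).

From \eqref{dist} and \eqref{prop} we get
$d(\omega_j,\ri p_j|F|)\le\log(2/\vartheta)+o(1)$ for $j=1,2$. Hence
Lemma~\ref{pick}(iii) gives
\[
\big|\log|\Gamma|-\log|g(\ri|F|)|\big|\le\log(2/\vartheta)+o(1).
\]
Since $|z|\sim|F|^2|\Gamma|$, condition (a) follows.

For $z=\ri y$ we have $F^2\sim-\ri y/\Gamma$, and $\re(-\ri y/\Gamma)\le0$
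because $\im\Gamma\ge0$. Therefore
$1-2\vartheta^2=\re(F^2)/|F|^2\le o(1)$, which gives (b).

If $z\to0$ with $\vartheta\ge\frac12$, then $|\omega_j-p_jF|=o(\im F)$, so
$d(\omega_j,p_jF)\to0$. By Lemma~\ref{pick}(iii) we get $\Gamma\sim g(F)$, and
this is (c).

Proposition~\ref{size} now applies. Its part (iv) carries over from
$\tilde\mu$ to $\mu$, because the changes of variable are diffeomorphisms near
$c$.

(ii) By \eqref{fatou} it suffices to show that $1/F$ is bounded near $0$.
Suppose that $F(z)\to0$ along a sequence $z\to0$. By \eqref{F}, $1/F_{\mu_1}$
is a rational function whose only poles on the Riemann sphere are the two
atoms of $\tilde\mu_1$. Since $F=F_{\mu_1}\circ\omega_1$, a subsequence of
$\omega_1(z)$ tends to one of these atoms. The critical pairs $(a_1,a_2)$ and
$(b_1,b_2)$ play symmetric roles in \eqref{exc}. Normalizing at the second one
leaves $F$ unchanged and moves each $\omega_j$ together with $\tilde\mu_j$. We
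may therefore assume that $\omega_1(z)\to0$. As $g_1$ is constant, \eqref{g}
shows that $h_1(\omega_1(z))\to0$, so $\omega_2(z)\to0$ by \eqref{subord}. Now
\eqref{balance} holds along the subsequence. Its left side is $0$ by
Lemma~\ref{gj}, and this is a contradiction.
\end{proof}

\begin{corollary}\label{global}
Let $\mu_1,\mu_2$ be probability measures on $\R$ or on $\T$, neither of them a
point mass. On $\T$ exclude the case where each is uniform on two antipodal
points, in which $\mu_1\boxtimes\mu_2$ is the Haar measure. Then the following
are equivalent for their free convolution $\mu$:
\begin{enumerate}
\item[\rm(i)] $\mu$ has a bounded density;
\item[\rm(ii)] $\mu$ has a density in $L^3$;
\item[\rm(iii)] $\mu_1(\{a_1\})+\mu_2(\{a_2\})<1$ for all $a_1,a_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). Then $\mu$ has no atoms, so no sum in
(iii) exceeds $1$, and by Theorem~\ref{main} every critical pair is
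exceptional. Suppose that there is one, as in \eqref{exc}. Then
$2\max\{p_1,p_2\}\le1$, so $p_1=p_2=\frac12$. Hence $(a_1,b_2)$ is critical
too, and thus exceptional. We now have both $a_1\star a_2=b_1\star b_2$ and
$a_1\star b_2=b_1\star a_2$. On $\R$ this gives $a_1=b_1$, which is false. On
$\T$ it gives $b_1=-a_1$ and $b_2=-a_2$, which was excluded. So (iii) holds.

On $\T$, the implication from (iii) to (i) is \cite[Theorem~3.2]{BBH1}. On $\R$
it is the result of \cite{Be14}, and the following argument needs no condition
at infinity. As $\delta\searrow0$, the number
$Q_j=\sup_x\mu_j([x-\delta,x+\delta])$ tends to $\max_a\mu_j(\{a\})$. Fix
$\delta$ such that $Q_1+Q_2<1$. Let $z\in\C^+$ satisfy $|F|<\delta$, where
$F=F_\mu(z)$. The function $s\mapsto F/(\omega_j-s)$ has $\mu_j$-integral $1$,
and its modulus is at most $|F|/\delta$ when $|s-\re\omega_j|>\delta$. By
\eqref{L2} and the Cauchy--Schwarz inequality,
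\[
(1-|F|/\delta)^2\im\omega_j\le Q_j\im F,\qquad(j=1,2).
\]
Adding these inequalities and using $\im\omega_1+\im\omega_2\ge\im F$, we find
that $|F|\ge\delta(1-\sqrt{Q_1+Q_2})$. Hence $G_\mu$ is bounded on $\C^+$, and
(i) follows.
\end{proof}

\begin{remark}
The exponents in Theorem~\ref{main} are optimal on each of the three spaces.
For $\tilde\mu_1=\tilde\mu_2=\frac12\delta_0+\frac14(\delta_{-1}+\delta_1)$,
formula \eqref{m} gives $g(w)=w/4$. Hence
$f(x)\sim\frac{\sqrt3}{2\pi}(4|x|)^{-1/3}$, which is in $L^\beta$ near $0$ for
all $\beta<3$. Stronger singularities of every order occur as well. If
$-1<\gamma<1$ and
\[
\tilde\mu_1=\tilde\mu_2
=\tfrac12\delta_0+\tfrac{1+\gamma}4|s|^\gamma1_{[-1,1]}(s)\,\d s,
\]
then $|g(\ri r)|$ is of order $r^\gamma$, so $M(\eps)$ is of order
$\eps^{(1+\gamma)/(2+\gamma)}$. This exponent runs through $(0,\frac23)$.

The free Fisher information of a law on $\R$ is a constant multiple of the
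integral of the cube of its density \cite{Vo}. Corollary~\ref{global} therefore
also says that, for $\mu_1$ and $\mu_2$ other than point masses,
$\mu_1\boxplus\mu_2$ has finite free Fisher information if and only if
\eqref{sub} holds.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Be03} S.~T.~Belinschi, \emph{The atoms of the free multiplicative
convolution of two probability distributions}, Integral Equations Operator
Theory {\bf 46} (2003), 377--386.

\bibitem{Be08} S.~T.~Belinschi, \emph{The Lebesgue decomposition of the free
additive convolution of two probability distributions}, Probab. Theory Related
Fields {\bf 142} (2008), 125--150.

\bibitem{Be14} S.~T.~Belinschi, \emph{$L^\infty$-boundedness of density for
free additive convolutions}, Rev. Roumaine Math. Pures Appl. {\bf 59} (2014),
173--184.

\bibitem{BB} S.~T.~Belinschi and H.~Bercovici, \emph{A new approach to
subordination results in free probability}, J. Anal. Math. {\bf 101} (2007),
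357--365.

\bibitem{BBH1} S.~T.~Belinschi, H.~Bercovici and C.-W.~Ho, \emph{Regularity for
free multiplicative convolution on the unit circle}, arXiv:2205.07114.

\bibitem{BBH2} S.~T.~Belinschi, H.~Bercovici and C.-W.~Ho, \emph{On the
convergence of Denjoy--Wolff points}, arXiv:2203.16728.

\bibitem{BV93} H.~Bercovici and D.~Voiculescu, \emph{Free convolution of
measures with unbounded support}, Indiana Univ. Math. J. {\bf 42} (1993),
733--773.

\bibitem{BV98} H.~Bercovici and D.~Voiculescu, \emph{Regularity questions for
free convolution}, Oper. Theory Adv. Appl. {\bf 104} (1998), 37--47.

\bibitem{Bi} P.~Biane, \emph{Processes with free increments}, Math. Z.
{\bf 227} (1998), 143--174.

\bibitem{BK} D.~M.~Burns and S.~G.~Krantz, \emph{Rigidity of holomorphic
mappings and a new Schwarz lemma at the boundary}, J. Amer. Math. Soc. {\bf 7}
(1994), 661--676.

\bibitem{HaT} U.~Haagerup and S.~Thorbj{\o}rnsen, \emph{On the free gamma
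distributions}, Indiana Univ. Math. J. {\bf 63} (2014), 1159--1194.

\bibitem{HS} T.~Hasebe and N.~Sakuma, \emph{Unimodality for free L\'evy
processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. {\bf 53} (2017),
916--936. Numbering as in arXiv:1508.01285.

\bibitem{HT} T.~Hasebe and S.~Thorbj{\o}rnsen, \emph{Unimodality of the freely
selfdecomposable probability laws}, J. Theoret. Probab. {\bf 29} (2016),
922--940.

\bibitem{He} M.~H.~Heins, \emph{On the iteration of functions which are
analytic and single-valued in a given multiply-connected region}, Amer. J.
Math. {\bf 63} (1941), 461--480.

\bibitem{Hu} H.-W.~Huang, \emph{Supports, regularity, and $\boxplus$-infinite
divisibility for measures of the form $(\mu^{\boxplus p})^{\uplus q}$},
arXiv:1209.5787.

\bibitem{Ji} H.~C.~Ji, \emph{Regularity properties of free multiplicative
convolution on the positive line}, arXiv:1903.02326.

\bibitem{Mo} P.~Moreillon, \emph{Density of the free additive convolution of
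multi-cut measures}, Int. Math. Res. Not. IMRN (2024).

\bibitem{Vo} D.~Voiculescu, \emph{The analogues of entropy and of Fisher's
information measure in free probability theory, I}, Comm. Math. Phys.
{\bf 155} (1993), 71--92.

\end{thebibliography}

\end{document}
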